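\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\tr}{\operatorname{Tr}}
\newcommand{\HS}{{\rm HS}}
\newcommand{\srank}{\operatorname{srank}}
\newcommand{\cH}{\mathcal{H}}

\begin{document}

\title[Approximating matrices with equal weights]{Approximating matrices by equally weighted columns: the sharp constant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Friedland and Youssef proved that $AA^*$ can be approximated within $\e\|A\|^2$ using $O(\srank(A)/\e^2)$ normalized columns of $A$, all carrying the same weight. We show that $(4+O(\e^{1/3}))\srank(A)/\e^2$ columns suffice, and that the constant $4$ cannot be lowered even if arbitrary non-negative weights are allowed. The proof rests on a rounding theorem for positive semi-definite matrices whose error is two standard deviations plus dimension-free terms of lower order. In Weaver's form of the Kadison-Singer problem, it gives the bound $2\sqrt{\delta}+O(\delta^{3/4})$. We deduce an asymptotically optimal sparsification of identity decompositions with equal weights, and a corresponding result for John's decompositions.
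\end{abstract}

\keywords{Matrix approximation, sparsification, Kadison-Singer, matrix discrepancy, John's decomposition}

\maketitle

\section{Introduction}

Consider a non-zero real or complex matrix $A$ with $n$ rows and with columns $a_1,\dots,a_m$. Write $\|A\|$ for its operator norm, $\|A\|_{\HS}$ for its Hilbert-Schmidt norm, and
$$
\srank(A)=\|A\|_{\HS}^2/\|A\|^2
$$
for its stable rank. Given a multi-set $\sigma\subset[m]$ of indices of non-zero columns, let $\widetilde A_\sigma$ be the matrix with columns $a_i/\|a_i\|_2$, $i\in\sigma$, repeated according to multiplicity. The letters $C,C'$ denote absolute constants whose values may change from one occurrence to the next.

\medskip

The problem studied here is to make a multiple of $\widetilde A_\sigma\widetilde A_\sigma^*$ close to $AA^*$ with $\sigma$ as small as possible. Using the solution of the Kadison-Singer problem by Marcus, Spielman and Srivastava \cite{MSS}, Friedland and Youssef \cite[Theorem 1.1]{FY} reached the error $\e\|A\|^2$ with $|\sigma|\le C\srank(A)/\e^2$, for an unspecified constant $C$. Our main result determines the best value of this constant as $\e\to0$. It also prescribes the size of $\sigma$ exactly, and each multiplicity up to rounding.

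\begin{thm}\label{thm-main}
Let $A$ be a non-zero $n\times m$ matrix and let $r=\srank(A)$. For every integer $N\ge r$ there is a multi-set $\sigma\subset[m]$ with $|\sigma|=N$ such that
$$
\left\|\frac{\|A\|_{\HS}^2}{N}\,\widetilde A_\sigma\widetilde A_\sigma^*-AA^*\right\|
\le\left(2\sqrt{\frac rN}+C\Big(\frac rN\Big)^{2/3}\right)\|A\|^2 .
$$
Moreover, the index $i$ occurs $\lfloor q_i\rfloor$ or $\lceil q_i\rceil$ times in $\sigma$, where $q_i=N\|a_i\|_2^2/\|A\|_{\HS}^2$. In particular, $\sigma$ is a set if the columns have equal norms and $N\le m$.
\end{thm}

In terms of the accuracy $\e\in(0,1)$, the error is at most $\e\|A\|^2$ as soon as
\begin{equation}\label{eq-size}
N\ge\big(4+C'\e^{1/3}\big)\,\frac{\srank(A)}{\e^2}.
\end{equation}
In the other direction, Theorem \ref{thm-lower} below provides matrices for which more than $(4-3\e^2)\srank(A)/\e^2$ columns are needed, whatever non-negative weights they receive. So in the worst case, and to leading order, nothing is lost by insisting on equal weights.

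\medskip

Let us compare this with earlier work. Independent sampling requires an additional logarithmic factor \cite{RV}. When $AA^*=I_n$ and the weights are free, the theorem of Batson, Spielman and Srivastava \cite{BSS} gives $4n/\e^2$ columns. Cohen, Nelson and Woodruff \cite{CNW} adapted that method to obtain $O(\srank(A)/\e^2)$ columns, again with unequal weights. The results of linear size with equal weights come from two-sided forms of the Kadison-Singer theorem, and they inherit the constant of the form that is used.

\medskip

Our second result is such a form, with leading constant $2$.

\begin{thm}\label{thm-round}
Let $Q_1,\dots,Q_m$ be positive semi-definite $n\times n$ matrices with $\tr Q_i\le\delta$, let $p\in[0,1]^m$, and put
$$
\nu=\Big\|\sum_{i\le m}p_i(1-p_i)\tr(Q_i)\,Q_i\Big\|^{1/2}.
$$
\begin{enumerate}
\item[(i)] There is $\xi\in\{0,1\}^m$ such that
$$
\Big\|\sum_{i\le m}(\xi_i-p_i)Q_i\Big\|\le2\nu+C\sqrt{\nu\delta}+C\delta .
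$$
\item[(ii)] If $\tr Q_i=\delta$ for all $i$ and $\sum_ip_i$ is an integer, there is $\xi\in\{0,1\}^m$ such that $\sum_i\xi_i=\sum_ip_i$ and
$$
\Big\|\sum_{i\le m}(\xi_i-p_i)Q_i\Big\|\le2\nu+C\nu^{2/3}\delta^{1/3}+C\delta .
$$
\end{enumerate}
In both cases $\xi_i=p_i$ whenever $p_i\in\{0,1\}$.
\end{thm}

For matrices of rank one, $\nu$ is the matrix standard deviation of independent rounding. In that case Kyng, Luh and Song \cite{KLS} proved the bound $4\nu$, and Xie, Xu and Zhu \cite{XXZ} proved $3\nu$; the latter corresponds to $9$ in place of $4$ in \eqref{eq-size}. Taking $p_i=1/2$ in (i) gives Weaver's statement \cite{We} in the following form: if $\sum_iv_i\otimes v_i\preceq I_n$ and $\|v_i\|_2^2\le\delta\le1$, then for some choice of signs
\begin{equation}\label{eq-weaver}
\Big\|\sum_{i\le m}\pm\,v_i\otimes v_i\Big\|\le2\sqrt\delta+C\delta^{3/4}.
\end{equation}
The leading constant in \cite{MSS} and \cite{BCMS} is $2\sqrt2$. The best value known to us before \eqref{eq-weaver} is $2.176$, announced by Song and Yue \cite{SY} together with the lower bound $2$ for a constant valid for all $\delta$ (we quote these figures from \cite{Va}). A leading constant $2$ is familiar from the concentration inequalities of \cite{BBH}, but their error terms grow with the dimension.

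\medskip

The method owes much to the recent algorithms for the Kadison-Singer problem of Ezeunala and Jiang \cite{EJ} and Kathuria \cite{Ka}, and to the higher rank versions in \cite{AS,JSS}. From them we take two ideas. The first is to give each unfinished coordinate a margin which is concave in that coordinate and proportional to a resolvent, as in Lehner's formula \cite{Le}. The second is to find a direction of negative curvature by averaging a Hessian. What we add is a way to avoid losing a constant factor. We stop each coordinate as soon as its margin reaches a small threshold. Below that threshold, the upper and lower spectral constraints are coupled through matrices of small normalized trace norm, and Lemma \ref{lem-trace} shows that this trace norm is all one has to pay. The stopped coordinates are rounded afterwards, at a cost of lower order.

\medskip

The constants $C$ are large and have not been optimized, so the gain over the explicit bounds above concerns small $\e$, or small $\delta/\nu$. We do not claim that the lower order terms are optimal, and we do not discuss running time.

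\medskip

Section \ref{sec-proof} contains the proofs of Theorems \ref{thm-main} and \ref{thm-round}. Section \ref{sec-equal} treats identity decompositions and proves the matching lower bound. Section \ref{sec-john} applies the result to John's decompositions.

\section{Proofs of the main results}\label{sec-proof}

Throughout this section we write
$$
c(t)=t(1-t),
$$
and $\|K\|_{S_1}$ is the sum of the singular values of $K$. The only outside result needed for the upper bounds is Bownik's selector version of the theorem of \cite{MSS}.

\begin{thm}[{\cite[Theorem 1.5]{Bo}}]\label{thm-selector}
Let $P_1,\dots,P_{2k}$ be positive semi-definite matrices with $\sum_iP_i\preceq I_n$ and $\tr P_i\le\e$. There is a set $S\subset[2k]$, containing exactly one element of each pair $\{2j-1,2j\}$, such that
$$
\Big\|\sum_{i\in S}P_i-\frac12\sum_{i\le2k}P_i\Big\|\le2\sqrt\e+\e .
$$
\end{thm}

Rounding one binary digit at a time, as in \cite{LSV}, turns this into a rounding statement with a crude constant. It will only affect our lower order terms.

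\begin{cor}\label{cor-crude}
Let $Q_1,\dots,Q_m$ be positive semi-definite with $\tr Q_i\le1$, let $x\in[0,1]^m$ and let $0<t\le1$. There is $\xi\in\{0,1\}^m$ such that
$$
\pm\sum_{i\le m}(\xi_i-x_i)Q_i\preceq t\sum_{i\le m}c(x_i)Q_i+\frac Ct\,I_n ,
$$
and such that $\sum_i\xi_i=\sum_ix_i$ if the latter sum is an integer.
\end{cor}

\begin{proof}
Put $\tau=(42/t)^2$ and $R=\sum_ix_iQ_i+\tau I_n$. We first find $\xi\in\{0,1\}^m$ with
\begin{equation}\label{eq-crude}
\pm\sum_i(\xi_i-x_i)Q_i\preceq tR,\qquad\Big|\sum_i(\xi_i-x_i)\Big|\le2 .
\end{equation}
The matrices $Q_i'=R^{-1/2}Q_iR^{-1/2}$ satisfy $\sum_ix_iQ_i'\preceq I_n$ and $\tr Q_i'\le1/\tau$. Choose $k_0$ with $m2^{-k_0}\le t/2$, and obtain $x^{(k_0)}$ by rounding each $x_i$ down to a multiple of $2^{-k_0}$. This moves $\sum_ix_iQ_i'$ by at most $t/2$ in norm, and $\sum_ix_i$ by at most $1$.

Let $k\ge1$, and suppose that $x^{(k)}\in[0,1]^m$ has coordinates in $2^{-k}\mathbb Z$ and satisfies $\|\sum_i(x_i^{(k)}-x_i)Q_i'\|\le t$. Let $O$ be the set of $i$ for which $2^kx_i^{(k)}$ is odd. The matrices $P_i=2^{-k-1}Q_i'$, $i\in O$, have sum at most $I_n$ and traces at most $\e_k=2^{-k-1}/\tau$. Apply Theorem \ref{thm-selector} to them, adding a zero matrix if $|O|$ is odd. Define $x^{(k-1)}$ by adding $2^{-k}$ to the selected coordinates of $O$ and subtracting $2^{-k}$ from the other coordinates of $O$. The matrix sum moves by at most $12\sqrt{\e_k}$, and the sum of the coordinates by at most $2^{-k}$. Since
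$$
\sum_{k\ge1}12\sqrt{\e_k}\le21/\sqrt\tau=t/2,
$$
the induction continues down to $\xi=x^{(0)}$, which satisfies \eqref{eq-crude}.

Now use \eqref{eq-crude} with $t/2$ in place of $t$, once for the numbers $x_i$ with $x_i\le1/2$ and once for the numbers $1-x_i$ with $x_i>1/2$. As $\min(x_i,1-x_i)\le2c(x_i)$, we get the matrix inequality, with $|\sum_i(\xi_i-x_i)|\le4$. If $\sum_ix_i$ is an integer, changing at most four coordinates of $\xi$ makes the two sums equal and adds at most $4I_n$ to the bound.
\end{proof}

The next lemma concerns a pair of quadratic forms. If $K_+=K_-=0$ and $E$ is the whole diagonal, the hypothesis says that $B_++B_-\succeq0$, so the total trace is non-negative. The lemma measures how much of this survives a perturbation of the diagonal.

\begin{lem}\label{lem-trace}
Let $K_\pm$ and $B_\pm$ be real $k\times k$ matrices, where $B_\pm$ are symmetric and $B_\pm\succeq-I_k$. Let $E\subset\R^k\times\R^k$ be a subspace of dimension at least $k-1$ such that every $(v^+,v^-)\in E$ satisfies
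$$
(I_k-K_+)v^+=(I_k-K_-)v^-,\qquad\langle B_+v^+,v^+\rangle+\langle B_-v^-,v^-\rangle\ge0 .
$$
Then
$$
\tr B_++\tr B_-\ge-2-3\|K_+\|_{S_1}-3\|K_-\|_{S_1}.
$$
\end{lem}

\begin{proof}
We may assume that $\dim E=k-1$. Choose an orthogonal basis $(v_l^+,v_l^-)_{l<k}$ of $E$ which diagonalizes the form $\|v^+\|_2^2$. Then the $v_l^+$ are pairwise orthogonal, and so are the $v_l^-$. Rescale each basis vector so that the larger of $\|v_l^+\|_2$ and $\|v_l^-\|_2$ equals $1$, and call the smaller one $\gamma_l$. The matrices $\Sigma_\pm=\sum_lv_l^\pm\otimes v_l^\pm$ satisfy $\Sigma_\pm\preceq I_k$. Since $B_\pm\succeq-I_k$,
\begin{align*}
0\le\sum_\pm\tr(B_\pm\Sigma_\pm)&\le\sum_\pm\big(\tr B_\pm+\tr(I_k-\Sigma_\pm)\big)\\
&=\tr B_++\tr B_-+2+\sum_l(1-\gamma_l^2).
\end{align*}
Let $u_l=v_l^+$ if $\|v_l^+\|_2=1$, and $u_l=-v_l^-$ otherwise. Then
$$
1-\gamma_l^2\le2(1-\gamma_l)\le2\langle v_l^+-v_l^-,u_l\rangle=2\langle K_+v_l^+-K_-v_l^-,u_l\rangle .
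$$
The $u_l$ form two orthonormal systems, so the matrix with columns $u_l$ has norm at most $\sqrt2$. The matrices with columns $v_l^\pm$ have norm at most $1$. Hence $|\sum_l\langle K_\pm v_l^\pm,u_l\rangle|\le\sqrt2\,\|K_\pm\|_{S_1}$, and the lemma follows.
\end{proof}

We come to the main step. It moves $p$ to a point $x$ which need not be integral, but whose remaining variance is dominated by margins $w^\pm$ that fit inside the error bound.

\begin{prp}\label{prp-partial}
Put $L=10^5$. Let $Q_1,\dots,Q_m$ be non-zero positive semi-definite matrices with $\tr Q_i\le1$. Let $p\in[0,1]^m$ and $\nu>0$ satisfy $\sum_ic(p_i)\tr(Q_i)Q_i\preceq\nu^2I_n$. Let $0<\kappa\le1/(4L)$ and $b=(2+4L\kappa)\nu$. Then there are $x\in[0,1]^m$ and $w^+,w^-\in[0,\infty)^m$ such that $w_i:=w_i^++w_i^-\le\kappa c(x_i)$ for all $i$, and
\begin{gather}
\pm\sum_i(x_i-p_i)Q_i+\sum_iw_i^\pm Q_i\preceq bI_n,\label{eq-margin}\\
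\kappa\sum_ic(x_i)Q_i\preceq\sum_iw_iQ_i+2I_n.\label{eq-rest}
\end{gather}
If moreover $\tr Q_i=1$ for all $i$ and $\kappa^3\nu\le1$, one can also require $\sum_ix_i=\sum_ip_i$.
\end{prp}

\begin{proof}
We prove both assertions together, and refer to the second as the \emph{constrained case}. Put $\theta=L\kappa\le1/4$ and
$$
\psi=c+\theta\,(2c-c^{3/2}).
$$
From $(c')^2=1-4c$ and $c''=-2$ we get $\psi'=c'\,(1+2\theta-\frac32\theta\sqrt c)$ and $-\psi''=2+\theta(4-6\sqrt c+\frac34c^{-1/2})$. As $c\le1/4$, it follows that on $(0,1)$
\begin{equation}\label{eq-psi}
c\le\psi\le(1+2\theta)c,\qquad|\psi'|\le\frac32,\qquad2+\frac{3\theta}{4\sqrt c}\le-\psi''\le\frac1c .
\end{equation}

\medskip\noindent
\emph{Step 1: states.}
For $x\in[0,1]^m$ write $x_i^+=x_i$ and $x_i^-=1-x_i$, and define $p^\pm$ in the same way. Given also $u^+,u^-\in\R^m$, put
$$
w_i^\pm=u_i^\pm-x_i^\pm,\qquad w_i=w_i^++w_i^-,\qquad M_\pm=bI_n-\sum_i(u_i^\pm-p_i^\pm)Q_i ,
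$$
and $z_i^\pm=\tr(M_\pm^{-1}Q_i)$ when $M_\pm$ is invertible. A \emph{state} consists of $x,u^+,u^-$ and a set $J\subset[m]$ such that:
\begin{enumerate}
\item[(a)] $M_\pm\succ0$, $w_i^\pm\ge0$ for all $i$, and in the constrained case $\sum_ix_i=\sum_ip_i$;
\item[(b)] $w_i+\frac1m\le\kappa c(x_i)$ for $i\in J$, and $w_i+\frac1m\ge\kappa c(x_i)$ for $i\notin J$;
\item[(c)] $f_i^\pm:=w_i^\pm-\psi(u_i^\pm)z_i^\pm>0$ for $i\in J$.
\end{enumerate}
Write $c_i=c(x_i)$. For $i\in J$, conditions (a) and (b) give $c_i>0$ and $0\le u_i^\pm-x_i^\pm<\kappa c_i$. Thus $u_i^\pm\in(0,1)$, so that (c) makes sense, and
\begin{equation}\label{eq-compare}
(1-\kappa)c_i\le c(u_i^\pm)\le(1+\kappa)c_i .
\end{equation}
With \eqref{eq-psi} and (c) this yields
\begin{equation}\label{eq-small}
\tfrac12c_i\le\psi(u_i^\pm)\le2c_i,\qquad0<z_i^\pm\le2\kappa\qquad(i\in J).
\end{equation}

States exist. Take $x=p$ and $w_i^\pm=(1+4\theta)c(p_i)\tr(Q_i)/\nu$, and let $J$ be the set of $i$ with $w_i+\frac1m\le\kappa c(p_i)$. Then $M_\pm\succeq(b-(1+4\theta)\nu)I_n=\nu I_n$, so $z_i^\pm\le\tr(Q_i)/\nu$. For $i\in J$ we have
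$$
\psi(u_i^\pm)\le(1+2\theta)(1+\kappa)c(p_i)<(1+4\theta)c(p_i),
$$
which gives (c).

It is enough to find a state with
\begin{equation}\label{eq-goal}
\kappa\Gamma\le1,\qquad\text{where }\Gamma=\sum_{i\in J}\sqrt{c_i}.
\end{equation}
Indeed, \eqref{eq-margin} is the inequality $M_\pm\succeq0$. If $w_i>\kappa c_i$ for some $i\notin J$, we decrease $w_i^\pm$ until $w_i=\kappa c_i$, which preserves \eqref{eq-margin} and (b). Since $Q_i\preceq I_n$, condition (b) gives $\kappa\sum_{i\notin J}c_iQ_i\preceq\sum_iw_iQ_i+I_n$, and \eqref{eq-goal} gives $\kappa\sum_{i\in J}c_iQ_i\preceq I_n$. These add up to \eqref{eq-rest}.

\medskip\noindent
\emph{Step 2: an extremal state.}
Choose a state with $|J|$ minimal. We may assume $J\ne\emptyset$. Keeping $J$ and all coordinates outside $J$ fixed, minimize over states the function
$$
\Phi=\sum_\pm\Big(\tr M_\pm^{-1}-\sum_{i\in J}\log f_i^\pm\Big).
$$
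Since $f_i^\pm\le1$, all terms are non-negative. So on a sublevel set of $\Phi$, the $f_i^\pm$ and the eigenvalues of $M_\pm$ stay away from zero. The remaining conditions are closed and the variables are bounded, hence the minimum is attained. We will prove \eqref{eq-goal} for a minimizer.

At a minimizer, the inequality in (b) is strict for every $i\in J$, since otherwise $i$ could be removed from $J$. Also $0<x_i<1$ and $w_i^\pm>0$ for $i\in J$. We therefore have a local minimum of $\Phi$ in the independent variables $(x_i,u_i^+,u_i^-)_{i\in J}$, subject at most to the linear constraint on $\sum_ix_i$. In the remaining steps all indices range over $J$.

\medskip\noindent
\emph{Step 3: derivatives.}
We omit the sign $\pm$ in formulas which hold for each sign separately. Put
\begin{gather*}
Z=M^{-1},\qquad\lambda_i=1/f_i,\qquad\psi_i=\psi(u_i),\qquad d_i=1-\psi_i'z_i,\\
T_{ij}=\tr(Q_iZQ_jZ),\qquad\rho=Z\Big(I_n+\sum_i\lambda_i\psi_iQ_i\Big)Z,
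\end{gather*}
where $\psi_i'$ and $\psi_i''$ denote derivatives at $u_i$. By \eqref{eq-psi} and \eqref{eq-small} we have $|\psi_i'|z_i\le3\kappa$, so $\frac12\le d_i\le\frac32$. The matrix $T$ is the Gram matrix of the positive semi-definite matrices $Z^{1/2}Q_iZ^{1/2}$, whose traces are the $z_i$. Hence
\begin{equation}\label{eq-T}
T\succeq0,\qquad0\le T_{ij}\le z_iz_j .
\end{equation}

Move $(x,u^+,u^-)$ along a line with velocity $(y,h^+,h^-)$, and put $H=\sum_jh_jQ_j$. Then $\dot Z=ZHZ$, $\ddot Z=2ZHZHZ$ and $\dot z=Th$, so that
\begin{equation}\label{eq-fdot}
\dot f_i^\pm=d_i^\pm h_i^\pm-\psi_i^\pm(T^\pm h^\pm)_i\mp y_i .
\end{equation}
The vanishing of $\partial\Phi/\partial u_j$ means that $\tr(\rho Q_j)=\lambda_jd_j$. In particular,
\begin{equation}\label{eq-first}
\sum_i\lambda_i\psi_iT_{ij}\le\tr(\rho Q_j)=\lambda_jd_j\le\tfrac32\lambda_j .
\end{equation}
Next, $\partial\Phi/\partial x_j=\lambda_j^+-\lambda_j^-$. Hence there is $\mu\in\R$, with $\mu=0$ outside the constrained case, such that
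\begin{equation}\label{eq-mu}
\lambda_j^+-\lambda_j^-=\mu\qquad\text{for all }j\in J.
\end{equation}
Finally, $\ddot\Phi=2\cH_+(h^+)+2\cH_-(h^-)+\sum_{\pm,i}(\lambda_i^\pm\dot f_i^\pm)^2$, where
$$
\cH(h)=\tr(\rho HZH)+\sum_i\lambda_i\Big(\psi_i'h_i(Th)_i+\tfrac12\psi_i''z_ih_i^2\Big).
$$
Therefore
\begin{equation}\label{eq-second}
\cH_+(h^+)+\cH_-(h^-)\ge0\quad\text{whenever all }\dot f_i^\pm=0\text{ and }\sum_iy_i=0 .
\end{equation}

\medskip\noindent
\emph{Step 4: two estimates for $\cH$.}
Let $g=Th$, so that $g_i=\tr(Q_iZHZ)$. The Cauchy-Schwarz inequality for the matrices $Z^{1/2}HZQ_i^{1/2}$ and $Z^{1/2}Q_i^{1/2}$ gives $g_i^2\le z_i\tr(Q_iZHZHZ)$. Consequently $\tr(\rho HZH)\ge\sum_i\lambda_i\psi_ig_i^2/z_i$. Completing the square in each $g_i$ and using \eqref{eq-psi} and \eqref{eq-compare}, we obtain
\begin{equation}\label{eq-below}
\cH(h)\ge-\sum_i\lambda_iz_i\Big(\frac{(\psi_i')^2}{4\psi_i}+\frac{|\psi_i''|}2\Big)h_i^2\ge-3\sum_i\frac{\lambda_iz_i}{c_i}\,h_i^2 .
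\end{equation}

Now let $e_j$ be a coordinate vector. Since $Q_jZQ_j\preceq z_jQ_j$, equation \eqref{eq-first} gives $\tr(\rho Q_jZQ_j)\le\lambda_jz_jd_j$. Together with $T_{jj}\le z_j^2$, this shows that
\begin{equation}\label{eq-diag}
\begin{split}
\cH(e_j)&\le\lambda_jz_j\big(d_j+|\psi_j'|z_j+\tfrac12\psi_j''\big)\\
&\le\lambda_jz_j\Big(6\kappa-\frac{3\theta}{8\sqrt{c(u_j)}}\Big)\le-\frac{\theta\lambda_jz_j}{4\sqrt{c_j}} .
\end{split}
\end{equation}
The last inequality uses \eqref{eq-compare}, $c_j\le1/4$ and $\theta\ge36\kappa$.

\medskip\noindent
\emph{Step 5: a change of variables.}
Define
$$
\omega_i=\frac{\lambda_i^+z_i^++\lambda_i^-z_i^-}{c_i},\qquad v_i^\pm=\pm\sqrt{\omega_i}\,d_i^\pm h_i^\pm,\qquad
(K_\pm)_{ij}=\sqrt{\frac{\omega_i}{\omega_j}}\,\frac{\psi_i^\pm T_{ij}^\pm}{d_j^\pm}.
$$
By \eqref{eq-fdot}, the equations $\dot f_i^\pm=0$ read
$$
(I-K_+)v^+=(I-K_-)v^-=(\sqrt{\omega_i}\,y_i)_{i\in J}.
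$$
The pairs $(v^+,v^-)$ for which the first equality holds, and for which the vector $y$ defined by the second has sum zero, form a subspace $E$ of dimension at least $|J|-1$.

Let $B_\pm$ be the real symmetric matrices with $\cH_\pm(h^\pm)=12\langle B_\pm v^\pm,v^\pm\rangle$. By \eqref{eq-below} and $d_i\ge\frac12$, we have $B_\pm\succeq-I$. By \eqref{eq-diag} and $d_j\le\frac32$,
$$
12(\tr B_++\tr B_-)=\sum_{\pm,j}\frac{\cH_\pm(e_j)}{\omega_j(d_j^\pm)^2}\le-\frac\theta9\,\Gamma .
$$
In view of \eqref{eq-second}, Lemma \ref{lem-trace} applies and gives
\begin{equation}\label{eq-almost}
\frac{\theta\Gamma}{108}\le2+3\|K_+\|_{S_1}+3\|K_-\|_{S_1}.
\end{equation}

\medskip\noindent
\emph{Step 6: the trace norms.}
Fix a sign and write $K=K'+K''$, where $K'$ keeps the rows $i$ with $\lambda_i\ge|\mu|$ and $K''$ keeps the other rows. If $\lambda_i\ge|\mu|$, then by \eqref{eq-mu} the multiplier of the opposite sign is at most $2\lambda_i$, so $c_i\omega_i\le6\kappa\lambda_i$. For every $j$ we have $c_j\omega_j\ge\lambda_jz_j$. Using $\psi_i\le2c_i$, $d_j\ge\frac12$ and $T_{ij}\le2\kappa z_j$, we get
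$$
(K'_{ij})^2\le96\,\kappa^2c_j\,\frac{\lambda_i\psi_iT_{ij}}{\lambda_j}.
$$
By \eqref{eq-first}, the $j$-th column of $K'$ has Euclidean norm at most $12\kappa\sqrt{c_j}$. Summing over the columns gives $\|K'\|_{S_1}\le12\kappa\Gamma$.

If $\mu=0$, then $K''=0$. Otherwise we are in the constrained case. Since $M_++M_-\preceq2bI_n\preceq6\nu I_n$ and $\tr Q_j=1$, we have $z_j^\pm\ge1/(6\nu)$. One of $\lambda_j^+,\lambda_j^-$ is at least $|\mu|$, so $c_j\omega_j\ge|\mu|/(6\nu)$ for every $j$. On the other hand, $c_i\omega_i\le6\kappa|\mu|$ for the rows kept in $K''$. We can thus write $K''=D'XD''$, where $X_{ij}=\sqrt{c_ic_j}\,T_{ij}$ and $D',D''$ are diagonal, with non-zero entries
$$
D'_{ii}=\psi_i\sqrt{\omega_i/c_i}\le2\sqrt{6\kappa|\mu|},\qquad D''_{jj}=\frac1{d_j\sqrt{c_j\omega_j}}\le2\sqrt{6\nu/|\mu|}.
$$
By \eqref{eq-T} the matrix $X$ is positive semi-definite, so $\|X\|_{S_1}=\tr X\le4\kappa^2\sum_jc_j\le2\kappa^2\Gamma$. Hence
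$$
\|K''\|_{S_1}\le48\sqrt{\kappa^3\nu}\;\kappa\Gamma\le48\kappa\Gamma .
$$

In all cases $\|K_\pm\|_{S_1}\le60\kappa\Gamma$, and \eqref{eq-almost} gives $L\kappa\Gamma/108\le2+360\kappa\Gamma$. As $L=10^5$, this implies \eqref{eq-goal}.
\end{proof}

\subsection{Proof of Theorem \ref{thm-round}}
Set $\xi_i=p_i$ when $p_i\in\{0,1\}$, and discard these indices together with those for which $Q_i=0$. By homogeneity we may assume that $\delta=1$. Proposition \ref{prp-partial} only needs an upper bound for the variance. We may therefore replace $\nu$ by $\max(\nu,(4L)^3)$, the difference being absorbed by the term $C\delta$.

\smallskip

(i) Apply Proposition \ref{prp-partial} with $\kappa=\nu^{-1/2}$, and center the margins by setting $x_i'=x_i+(w_i^+-w_i^-)/2$. Since $|x_i'-x_i|\le\kappa c(x_i)/2$, we have $x_i'\in[0,1]$ and $c(x_i')\le2c(x_i)$. By \eqref{eq-margin} and \eqref{eq-rest},
$$
\pm\sum_i(x_i'-p_i)Q_i\preceq bI_n-\frac12\sum_iw_iQ_i\preceq(b+1)I_n-\frac\kappa4\sum_ic(x_i')Q_i .
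$$
Round $x'$ by Corollary \ref{cor-crude} with $t=\kappa/4$. When the two inequalities are added, the sums involving $c(x_i')$ cancel, and
$$
\Big\|\sum_i(\xi_i-p_i)Q_i\Big\|\le b+1+\frac C\kappa\le2\nu+C'\sqrt\nu .
$$

(ii) Apply the constrained case of Proposition \ref{prp-partial} with $\kappa=\nu^{-1/3}$. By \eqref{eq-margin},
$$
\Big\|\sum_i(x_i-p_i)Q_i\Big\|\le b=2\nu+4L\nu^{2/3},\qquad\sum_iw_iQ_i\preceq2bI_n .
$$
Then \eqref{eq-rest} gives $\|\sum_ic(x_i)Q_i\|\le(2b+2)/\kappa\le8\nu^{4/3}$. Corollary \ref{cor-crude} with $t=\nu^{-2/3}$ provides $\xi$ with $\sum_i\xi_i=\sum_ix_i=\sum_ip_i$ and $\|\sum_i(\xi_i-x_i)Q_i\|\le C\nu^{2/3}$. The triangle inequality concludes the proof. \qed

\subsection{Proof of Theorem \ref{thm-main}}
Discard the zero columns, and let $Q_i=a_i\otimes a_i/\|a_i\|_2^2$. These matrices have trace $1$, and
$$
\sum_iq_i=N,\qquad\sum_iq_iQ_i=\frac N{\|A\|_{\HS}^2}\,AA^*,\qquad\Big\|\sum_iq_iQ_i\Big\|=\frac Nr .
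$$
The numbers $p_i=q_i-\lfloor q_i\rfloor$ have an integer sum. Since $c(p_i)\le q_i$, the corresponding $\nu$ is at most $\sqrt{N/r}$. Take $\xi$ from Theorem \ref{thm-round}(ii), and let $\sigma$ contain the index $i$ with multiplicity $\lfloor q_i\rfloor+\xi_i$. This multiplicity is $\lfloor q_i\rfloor$ or $\lceil q_i\rceil$, and $|\sigma|=N$. As $N\ge r$,
$$
\Big\|\widetilde A_\sigma\widetilde A_\sigma^*-\frac N{\|A\|_{\HS}^2}AA^*\Big\|=\Big\|\sum_i(\xi_i-p_i)Q_i\Big\|\le2\sqrt{\frac Nr}+C\Big(\frac Nr\Big)^{1/3}.
$$
It remains to multiply by $\|A\|_{\HS}^2/N=\|A\|^2r/N$. \qed

\section{Sparsification with equal weights}\label{sec-equal}

If $AA^*=I_n$, then $\srank(A)=\|A\|_{\HS}^2=n$. Theorem \ref{thm-main}, in the form \eqref{eq-size}, then gives the following sharpening of \cite[Corollary 3.1]{FY}.

\begin{cor}\label{cor-equal}
Let $v_1,\dots,v_m$ be non-zero vectors with $\sum_iv_i\otimes v_i=I_n$, and let $0<\e<1$. For every integer $N\ge(4+C\e^{1/3})n/\e^2$ there is a multi-set $\sigma\subset[m]$ with $|\sigma|=N$ such that
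$$
(1-\e)I_n\preceq\frac nN\sum_{i\in\sigma}\frac{v_i\otimes v_i}{\|v_i\|_2^2}\preceq(1+\e)I_n .
$$
If the $v_i$ have equal norms and $N\le m$, then $\sigma$ can be taken to be a set.
\end{cor}

With $dn$ freely weighted vectors, the theorem of \cite{BSS} achieves $\e=2\sqrt d/(d+1)$. Corollary \ref{cor-equal} matches this to leading order as $d\to\infty$. Srivastava and Trevisan \cite{ST} showed that the bound of \cite{BSS} is optimal for an online version of the problem. We need optimality for a fixed matrix. It follows by standard tools from the Marchenko-Pastur law, whose connection with this bound was already noted in \cite{BSS}.

\begin{thm}\label{thm-lower}
Let $d>1$ and $0<\e<2\sqrt d/(d+1)$. For every sufficiently large $n$ there is a real matrix $A$ with $AA^*=I_n$ such that $\|ADA^*-I_n\|>\e$ for every non-negative diagonal matrix $D$ with at most $dn$ non-zero entries.
\end{thm}

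For $0<\e<1$ one may take $d=4/\e^2-3$, which gives the bound stated in the introduction. In particular, the constant $2$ in Theorem \ref{thm-main} cannot be decreased.

\begin{proof}
Fix $\e'$ with $\e<\e'<2\sqrt d/(d+1)$, and put $\alpha=1-\e'>0$ and $\beta=1+\e'$. Choose an integer $\ell>d$ so large that $\eta=3/\sqrt\ell$ satisfies $3\eta\le\e'-\e$. Let $G$ be an $n\times\ell n$ matrix with independent $N(0,1/n)$ entries, and let $A=(GG^*)^{-1/2}G$. With probability tending to one, the spectrum of $GG^*/\ell$ lies in $[1-\eta,1+\eta]$ and every column of $G$ has squared norm at least $3/4$.

Suppose that this event occurs and that $\|ADA^*-I_n\|\le\e$ for some $D$ as in the statement. Then
$$
(1-\e)GG^*\preceq GDG^*\preceq(1+\e)GG^*,
$$
so the entries of $D/\ell$ are at most $4$. Round them down to multiples of $\eta/\ell$. This changes $GDG^*/\ell$ by at most $2\eta$ in norm, and produces a diagonal matrix $W$ such that the spectrum of $GWG^*$ lies in $[\alpha,\beta]$. The entries of $W$ belong to a finite set $F\subset[0,4]$ independent of $n$. So there are at most $e^{Kn}$ possibilities for $W$, with $K$ independent of $n$.

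Assume that the theorem fails for infinitely many $n$. For all large $n$ among them, there is then a deterministic diagonal matrix $W_n$, with entries in $F$ and at most $dn$ of them non-zero, such that the spectrum of $GW_nG^*$ lies in $[\alpha,\beta]$ with probability at least $\frac12e^{-Kn}$. Put
$$
\varphi(t)=\min\big(1,\operatorname{dist}(\sqrt t,[\sqrt\alpha,\sqrt\beta])\big),\qquad X_n=\frac1n\tr\varphi(GW_nG^*).
$$
The vector of singular values of a matrix is $1$-Lipschitz for the Hilbert-Schmidt norm. Hence $X_n$ is a $(2/n)$-Lipschitz function of the standard Gaussian matrix $\sqrt n\,G$, and Gaussian concentration gives
$$
\tfrac12e^{-Kn}\le\p(X_n=0)\le\exp\big(-n^2(\E X_n)^2/8\big).
$$
Thus $\E X_n\to0$.

Pass to a subsequence along which, for each non-zero $t\in F$, the number of entries of $W_n$ equal to $t$ is $(\pi_t+o(1))n$. Put $\pi_0=d-\sum_{t\ne0}\pi_t\ge0$. By the Marchenko-Pastur theorem \cite{MP,SB}, the empirical spectral distribution of $GW_nG^*$ converges in probability to a probability measure $\mu$ on $[0,\infty)$, whose Cauchy transform $g(\zeta)=\int(\zeta-t)^{-1}d\mu(t)$ satisfies
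\begin{equation}\label{eq-mp}
\zeta=\frac1{g(\zeta)}+\sum_t\frac{\pi_t\,t}{1-t\,g(\zeta)}\qquad(\operatorname{Im}\zeta>0).
\end{equation}
Since $\int\varphi\,d\mu=0$, the measure $\mu$ is supported in $[\alpha,\beta]$. In particular $\tau:=\sum_t\pi_tt>0$, for otherwise $\mu=\delta_0$. By continuity, \eqref{eq-mp} also holds for real $\zeta\notin[\alpha,\beta]$, and there $t\,g(\zeta)\ne1$ whenever $\pi_t>0$.

For $\zeta>\beta$ we have $g(\zeta)>0$, and $g(\zeta)\to0$ as $\zeta\to\infty$. So $t\,g(\zeta)<1$ whenever $\pi_t>0$. Put $s=\tau g(\zeta)/d\in(0,1)$. Jensen's inequality for the weights $\pi_t/d$, followed by the Cauchy-Schwarz inequality, gives
$$
\zeta\ge\tau\Big(\frac1{ds}+\frac1{1-s}\Big)\ge\tau\big(1+d^{-1/2}\big)^2 .
$$
For $\zeta<\alpha$ we have $g(\zeta)<0$, and $t/(1-t\,g(\zeta))$ is concave in $t\ge0$. With $s=-\tau g(\zeta)/d>0$, the same two inequalities give
$$
\zeta\le\tau\Big(-\frac1{ds}+\frac1{1+s}\Big)\le\tau\big(1-d^{-1/2}\big)^2 .
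$$
Letting $\zeta\downarrow\beta$ and $\zeta\uparrow\alpha$, we obtain $\beta/\alpha\ge(\sqrt d+1)^2/(\sqrt d-1)^2$. This means that $\e'\ge2\sqrt d/(d+1)$, a contradiction.
\end{proof}

\section{Approximate John's decompositions}\label{sec-john}

A John's decomposition in $\R^n$ consists of unit vectors $x_1,\dots,x_m$ and positive numbers $\alpha_1,\dots,\alpha_m$ with
$$
\sum_{i\le m}\alpha_i\,x_i\otimes x_i=I_n,\qquad\sum_{i\le m}\alpha_ix_i=0 .
$$
Friedland and Youssef \cite[Theorem 4.1]{FY} approximated both identities with $O(n/\e^2)$ equally weighted vectors. Corollary \ref{cor-equal} supplies the leading constant $4$ here as well, and the second identity costs only one additional dimension.

\begin{thm}\label{thm-john}
Let $\{x_i,\alpha_i\}_{i\le m}$ be a John's decomposition in $\R^n$, and let $0<\e<1$. For every integer $N\ge(4+C\e^{1/3})(n+1)/\e^2$ there is a multi-set $\sigma\subset[m]$ with $|\sigma|=N$ such that $u=\frac1N\sum_{i\in\sigma}x_i$ satisfies $\|u\|_2\le\e/\sqrt n$ and
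$$
(1-\e)I_n\preceq\frac nN\sum_{i\in\sigma}(x_i-u)\otimes(x_i-u)\preceq(1+\e)I_n .
$$
\end{thm}

\begin{proof}
We use the lifting employed in \cite{Ba} and \cite{FY}. Since $\sum_i\alpha_i=n$, the vectors $v_i=\sqrt{\alpha_i}\,(x_i,n^{-1/2})$ satisfy $\sum_iv_i\otimes v_i=I_{n+1}$. Corollary \ref{cor-equal} gives a multi-set $\sigma$ of size $N$ for which the matrix
$$
Y=\frac{n+1}N\sum_{i\in\sigma}\frac{v_i\otimes v_i}{\|v_i\|_2^2}=
\begin{pmatrix}\frac nN\sum_{i\in\sigma}x_i\otimes x_i&\sqrt n\,u\\ \sqrt n\,u^*&1\end{pmatrix}
$$
has its spectrum in $[1-\e,1+\e]$. Looking at the last column of $Y-I_{n+1}$, we get $\sqrt n\,\|u\|_2\le\e$. The matrix
$$
\frac nN\sum_{i\in\sigma}(x_i-u)\otimes(x_i-u)=\frac nN\sum_{i\in\sigma}x_i\otimes x_i-n\,u\otimes u
$$
is the Schur complement of the corner entry of $Y$. Its inverse is therefore a principal block of $Y^{-1}$, and so its spectrum also lies in $[1-\e,1+\e]$.
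\end{proof}

\end{document}
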